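\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sp}{\mathcal{S}^{d-1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dn}[1]{\|#1\|_{\mathrm{dir}}}
\newcommand{\rad}{^{\mathrm{rad}}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\mmse}{\mathsf{mmse}}
\newcommand{\Step}{\mathsf{Step}}
\newcommand{\Trim}{\mathsf{Trim}}
\newcommand{\one}{\mathbf{1}}

\title{Iterating on Mismatched Edges Recovers High-Dimensional Random Geometric Graphs at the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{spherical random geometric graph} is formed by drawing $n$ uniform points on the unit sphere of $\R^d$ and joining two of them when their inner product exceeds a threshold, chosen to give edge density $p$. The recovery problem asks for the points, or their inner products, given only the graph. Spectral methods are consistent as long as $d$ is smaller than the average degree $np$ by logarithmic factors, and this range is essentially the largest possible. The optimal error inside this range was posed as an open problem by Mao and Zhang (2024). Up to logarithmic factors, the best known guarantee is $\sqrt{d/(np)}+1/\sqrt d$ (Fernandez V and Zhu, 2026).

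We show that the optimal error is $d/(np)$, up to logarithmic factors, for every $p\le 1/2$ and every dimension between $\mathrm{polylog}(n)$ and $np/\mathrm{polylog}(n)$. A polynomial-time algorithm attains it, and no estimator does better. The algorithm reads the edges at a vertex as 1-bit measurements of its position. Its analysis carries the mismatch-counting argument of Matsumoto and Mazumdar from 1-bit compressed sensing to a setting where the measurement vectors are themselves unknown.
\end{abstract}

\section{Introduction}

The spherical random geometric graph is a basic model of a network whose vertices have many hidden features \cite{DGLU,BDER}. Points $x_1,\dots,x_n$ are drawn independently and uniformly from the unit sphere $\Sp\subset\R^d$, and one observes
\[
A_{ij}=\one\{\ip{x_i}{x_j}\ge\tau\},\qquad i\ne j,
\]
where $\tau\ge0$ is chosen so that each edge has probability $p\le1/2$. Let $X\in\R^{n\times d}$ have rows $x_i^T$. The graph is unchanged by orthogonal transformations of the points. An estimate $\hat X$ of the points, or $\hat S$ of their inner products, is therefore judged by
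\[
\err(\hat X)=\frac1{\sqrt n}\min_{R\in \mathrm O(d)}\|\hat X-XR\|_F,
\qquad
\mathcal L(\hat S)=\frac{d}{n(n+1)}\|\hat S-XX^T\|_F^2 .
\]
Trivial estimators make both quantities of order one. Write $\mmse=\inf_{\hat S}\E\,\mathcal L(\hat S)$, the infimum being over all functions of the graph.

The range of dimensions in which recovery is possible is understood up to logarithms. Li and Schramm \cite{LS}, working with Gaussian points, proved that the leading eigenvectors of the adjacency matrix give a consistent estimate when $\mathrm{polylog}(n)\le d\le np/\mathrm{polylog}(n)$. Mao and Zhang \cite{MZ} proved that $\mmse$ is bounded away from zero once $d$ is of order $np\log(1/p)$. The sharpest upper bound we know for the spherical model is due to Fernandez V and Zhu \cite[Thm.~2.2]{FZ}. For $p$ below a constant, their spectral estimator has both $\err$ and $\sqrt{\mathcal L}$ of order at most
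\begin{equation}\label{eq:FZ}
\sqrt{\frac{d\log n}{np\log(1/p)}}+\sqrt{\frac{\log(1/p)}{d}} .
\end{equation}

These results do not say how accurate recovery can be when it is possible. Mao and Zhang list this as an open problem, under the heading ``Optimal rate'' \cite[Sec.~2]{MZ}. They ask for the optimal lower bound on $\E\,\mathcal L$ as a function of $d,n,p$, and they expect that counting the entropy of the graph will not be enough to find it.

\subsection{Our Contribution and Techniques}

We answer this question for the high-dimensional spherical model. Put
\[
\delta=\frac{d}{np}.
\]
For $\mathrm{polylog}(n)\le d\le np/\log^2n$, we prove that the optimal value of $\err$ is $\delta$ and that $\mmse=\delta^2$, up to logarithmic factors (Corollary~\ref{cor:rate}). The upper bound comes from a polynomial-time algorithm. Compared with \eqref{eq:FZ}, the first term is squared and the second disappears. For example, the bound \eqref{eq:FZ} is never smaller than $(np)^{-1/4}$, whereas the optimal error is about $(np)^{-1/2}$ at $d=\sqrt{np}$ and about $(np)^{-1}$ in polylogarithmic dimension.

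The starting point is the analysis of binary iterative hard thresholding (BIHT) \cite{JLBB} by Matsumoto and Mazumdar \cite{MM}. They observed that an iterate at distance $\theta$ from the signal disagrees with only about a $\theta$ fraction of the 1-bit measurements, and that only these \emph{mismatches} enter the next update. The noise in the update thus shrinks together with the error. If $\delta$ denotes the ratio of unknowns to measurements, the error evolves roughly as $\theta\mapsto\sqrt{\delta\theta}+\delta$. One step gives $\sqrt\delta$ and many steps give $\delta$.

The edges at a vertex are 1-bit measurements of its position, and the measurement vectors are the positions of the other vertices. We only have estimates of those, no better than the estimate being improved. This creates three difficulties.

First, the errors of the measurement vectors pass into the new estimate. We show that in high dimension only their \emph{linear} part does so. If a point $y$ is estimated by $y+h(y)$, and $My$ is the best linear approximation to $h$, then one update moves the estimate of $x$ to approximately $x-M^Tx$. A second update gives $x+Mx$. The average of the two is $x+\frac12(M-M^T)x$. To first order this is a rotation of the truth, so it costs nothing.

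Second, an estimated inner product contains the term $\ip{h(x)}{h(y)}$. If errors of size $\theta$ point in a common direction, this term has size $\theta^2$, while the terms that drive the update have size $\theta/\sqrt d$. At the initial accuracy $\theta\approx\sqrt\delta$, a direct linearization therefore requires $d^2\ll np$. We reach $d\ll np$ by \emph{trimming}. The few directions in which the error may be concentrated are detected from the data, and in these directions we revert to the spectral estimate.

Third, in a sparse graph the non-edges far from the threshold are so numerous that even rare mistakes on them could dominate the update. We remove them with a \emph{gate}, which is a preliminary estimate of each inner product.

For the lower bound we count entropy locally. We reveal every point up to a perturbation of size about $\delta$, and show that the graph then has too little entropy left to locate the points much better.

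\subsection{Other Related Works}

The restricted approximate invertibility condition (RAIC) used in \cite{MM} refines a notion of Friedlander, Jeong, Plan and Y\i lmaz \cite{FJPY}. It has since been applied to other nonlinear observation models with known measurement vectors, for instance in \cite{ABC,CM}. One-bit matrix completion \cite{DPVW} also estimates a low-rank matrix from signs, but the guarantees there rely on noise added before quantization.

Spectral estimation of latent inner products has been studied for general kernels \cite{AD}, for smooth kernels in high dimension \cite{MWX}, and for anisotropic Gaussian points \cite{MMu}. A separate literature reconstructs geometric graphs in a fixed dimension \cite{DMM,DDHM,HJM}. We do not treat that regime.

Several of our devices have precedents. Smoothing a threshold and working in a shrinking band around it go back to smoothed maximum score estimation \cite{Hor} and margin-based active learning \cite{BBZ}. Using fresh data in each iteration is standard in alternating minimization \cite{JNS}. Treating directions of large variance separately is an idea from robust mean estimation \cite{LRV}. Klartag and Regev \cite{KR} used hypercontractivity to show that a random equator samples a function well, and Lemma~\ref{lem:sample} is of that kind. The net of the orthogonal group in our lower bound is used as in \cite{MZ}.

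\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and describes the algorithm. Section~\ref{sec:main} states the results, including the invertibility theorem behind them. Section~\ref{sec:proof} deduces convergence from that theorem, and Section~\ref{sec:outlook} lists what remains open. The invertibility theorem is proved in Appendices~\ref{app:inv} and~\ref{app:harm}, and the lower bound in Appendix~\ref{app:lower}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and Definitions}

Throughout, $n$ is sufficiently large, $L=\log n$, the parameters $d$ and $p\le 1/2$ are known, and $L^7\le d\le np/L^2$. The letters $c,C$ denote positive absolute constants that may change from line to line. We set $K=L^{C_1}$, where $C_1\ge4$ is an absolute constant chosen last. The constants $c,C$ do not depend on $C_1$.

A quantity is \emph{negligible} if it is at most $n^Ce^{-cL^2}$. An event or set is negligible if its probability is. We write $a\lesssim b$ if $a\le L^Cb$ plus a negligible quantity, and $\tilde O(b)$ for a vector whose norm is $\lesssim b$.

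The norm $\|\cdot\|$ is the Euclidean norm for vectors and the operator norm for matrices. Let $\nu(z)=z/\|z\|$, with $\nu(0)$ an arbitrary unit vector. The letters $x,y$ denote independent uniform points of $\Sp$, and
\[
s=\ip xy,\qquad a(x,y)=\one\{s\ge\tau\},\qquad P_x=I-xx^T .
\]
A matrix $N$ is identified with the map $y\mapsto Ny$. For $h:\Sp\to\R^d$ define $\|h\|_q=(\E\|h(y)\|^q)^{1/q}$ and
\[
\dn h=\sqrt d\,\sup_{\|v\|=1}\big(\E\ip v{h(y)}^2\big)^{1/2},\qquad
M_h=d\,\E[h(y)y^T],\qquad h\rad(y)=\ip y{h(y)} .
\]
Then $\|h\|_2\le\dn h$, and $\dn N=\|N\|$ for a matrix. The map $M_h$ is the $L^2$ projection of $h$ onto linear maps. We have
\begin{equation}\label{eq:lin}
\|M_h\|\le\dn h,\qquad \|M_h\|_F\le\sqrt d\,\|h\|_2,\qquad
\|y^TM_hy\|_2\le\|h\rad\|_2+\sqrt{2/d}\,\|h\|_2 .
\end{equation}
The first two inequalities are Cauchy--Schwarz and Bessel. The third holds because $y^TM_hy$ has mean $\E h\rad$ and variance at most $2\|M_h\|_F^2/d^2$.

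For a unit vector $v$ we have $\Pr(\ip vy\ge t)\le e^{-dt^2/2}$. Thus for fixed $v$ and $N$, outside a negligible set of $y$,
\begin{equation}\label{eq:tail}
|\ip vy|\le L/\sqrt d,\qquad \|Ny\|\le L\|N\|_F/\sqrt d .
\end{equation}
Since $p\ge1/n$, it also follows that $\tau\le\sqrt{2L/d}$.

The density $\varphi$ of $s$ is proportional to $(1-s^2)^{(d-3)/2}$. Put $\phi=\varphi(\tau)$ and $w=1/\sqrt{dL}$. We have $|(\log\varphi)'(s)|\le2d|s|$ for $|s|\le1/2$, and $\varphi(\tau+t)\le\phi e^{-(d-3)t^2/2}$ for $t\ge0$. Therefore
\begin{equation}\label{eq:dens}
c\phi\le\varphi(s)\le C\phi\quad\text{for }|s-\tau|\le3w,\qquad\qquad cp\sqrt d\le\phi\le Cp\sqrt{dL}.
\end{equation}

We use the vector Bernstein inequality, and Oliveira's bound for sample second moments \cite[Lemma~1]{Ol}. Neither depends on the dimension.

\begin{fact}\label{fact:conc}
Let $\xi_1,\dots,\xi_m$ be i.i.d.\ vectors in a separable Hilbert space with $\|\xi_i\|^2\le\rho$.
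\begin{enumerate}
\item[(a)] Outside a negligible event, $\|\frac1m\sum\xi_i-\E\xi_1\|\lesssim\sqrt{\E\|\xi_1\|^2/m}+\sqrt\rho/m$.
\item[(b)] If $\|\E\,\xi_1\otimes\xi_1\|\le2$ and $0<t\le1$, then $\|\frac1m\sum\xi_i\otimes\xi_i-\E\,\xi_1\otimes\xi_1\|\le t$ with probability at least $1-4m^2e^{-cmt^2/\rho}$.
\end{enumerate}
\end{fact}

In particular, for a fixed set $V$ of at least $n/4$ vertices, outside a negligible event,
\begin{equation}\label{eq:cov}
\frac{|V|}{2d}I\preceq\sum_{i\in V}x_ix_i^T\preceq\frac{2|V|}{d}I .
\end{equation}

\subsection{Latent Position Recovery and the Mismatch Algorithm}

Reserve a fixed set of at least $n/4$ vertices, and take from it $\lfloor L\rfloor$ disjoint \emph{batches} of $m=\lfloor n/(4L)\rfloor$ vertices. We identify a vertex with its position. The algorithm builds maps $\Phi:\Sp\to\R^d$ from the batches used so far. Each value $\Phi(x)$ depends on $x$ only through the bits $a(x,y)$ with $y$ in those batches. It can thus be computed from the graph at every other vertex, and the position of that vertex is independent of $\Phi$.

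\paragraph{Initialization.} This uses four batches $B_1,\dots,B_4$. Let $\mu=\phi(1-\tau^2)/(d-1)$ and
\[
F(y)=\frac1{\mu\sqrt m}\big(a(z,y)-p\big)_{z\in B_1}\in\R^m .
\]
Let the columns of $\hat U\in\R^{m\times d}$ be the top $d$ eigenvectors of $\frac1m\sum_{y\in B_2}F(y)F(y)^T$. The \emph{spectral map} $\Phi_0(y)$ equals $\hat U^TF(y)/\sqrt d$ if this vector has norm at most $2$, and is $0$ otherwise. Next set
\[
\Gamma(x)=\frac1{m\mu}\sum_{y\in B_3}\big(a(x,y)-p\big)\Phi_0(y),
\]
and define $\Gamma'$ in the same way from $B_4$. The \emph{gate} is
\[
\chi(x,y)=\one\big\{|\ip{\Gamma(x)}{\Gamma'(y)}-\tau|\le2w\big\}.
\]

Each call of the next two operations consumes a new batch $B$.

\paragraph{The mismatch step.} Fix a nondecreasing $C^2$ function $\psi_0$ that equals $0$ on $(-\infty,-1]$ and $1$ on $[1,\infty)$. Given $\beta>0$, put
\[
b=\frac\beta{\sqrt d},\qquad\psi(s)=\psi_0\Big(\frac{s-\tau}b\Big),\qquad\lambda=\frac{\E[\psi'(s)(1-s^2)]}{d-1}.
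\]
For two maps $\Phi,\Psi$ define
\begin{align*}
r(x,y)&=\chi(x,y)\big[a(x,y)-\psi\big(\ip{\Phi(x)}{\Psi(y)}\big)\big],\\
\Step_\beta(\Phi,\Psi)(x)&=\nu\Big(\Phi(x)+\frac1{m\lambda}\sum_{y\in B}r(x,y)\Psi(y)\Big).
\end{align*}
This is a smoothed BIHT update of $\Phi(x)$, with the $\Psi(y)$ as measurement vectors.

\paragraph{Trimming.} Given $\gamma>0$ and a map $\Phi$, let $f=\Phi-\Phi_0$. Let $Q$ be the orthogonal projection onto the span of the eigenvectors of $\frac1m\sum_{y\in B}f(y)f(y)^T$ whose eigenvalues exceed $7\gamma^2/d$. Define
\[
\Trim_\gamma(\Phi)=(I-Q)\Phi+Q\Phi_0 .
\]

\begin{algorithm}[h]
\DontPrintSemicolon
\caption{Mismatch iteration}\label{alg}
Compute $\Phi_0,\Gamma,\chi$, and set $\Phi\gets\nu(\Gamma)$, $\theta\gets K\sqrt\delta$, $\gamma\gets K\theta$\;
\While{$\theta\ge K^3\delta$}{
$\Phi'\gets\Step_{K\theta}\big(\Phi,\Trim_\gamma(\Phi)\big)$\;
$\Phi''\gets\Step_{K\theta}\big(\Phi,\Trim_{6\gamma}(\Phi')\big)$\;
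$\Phi\gets\nu(\Phi'+\Phi'')$, \ $\theta\gets\theta/36$, \ $\gamma\gets6\gamma$\;
}
\Return $\Phi$\;
\end{algorithm}

Algorithm~\ref{alg} performs at most $1+L/7$ rounds, so it needs fewer than $L$ batches. Its work consists of $O(L)$ products and eigendecompositions of matrices of size at most $n$.

\paragraph{Typical points.} The analysis always conditions on the batches used earlier. A property holds for \emph{typical} $x$ if its failure probability, over $x$ and the current batch, is negligible. By Markov's inequality, outside a negligible event for that batch, the property fails only on a negligible set of $x$. We discard such events without comment. Every round adds new exceptional sets and events with the same constants, so their union is still negligible.

\section{Main Results and Techniques}\label{sec:main}

\subsection{Convergence Theorem and the Optimal Rate}

The first theorem bounds the error of every unreserved vertex after every round.

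\begin{theorem}\label{thm:main}
There is an absolute constant $C_1$ such that the following holds with $K=\log^{C_1}n$. Let $p\le1/2$ and $K^2\le d\le np/K^{12}$, and let $\Phi^{(t)}$ be the map held by Algorithm~\ref{alg} after $t$ rounds. Outside a negligible event, for each $t$ there is $R_t\in\mathrm O(d)$ such that every unreserved vertex $i$ satisfies
\[
\|\Phi^{(t)}(x_i)-R_tx_i\|\le36^{-t}K\sqrt{\frac d{np}} .
\]
For the final map, the right side is at most $K^3d/(np)$.
\end{theorem}

The second theorem applies to all estimators, whatever their running time.

\begin{theorem}\label{thm:lower}
Let $p\le1/2$ and $\log^7n\le d\le np/\log^2n$. Every estimator $\hat X$ based on the graph satisfies
\[
\Pr\Big(\err(\hat X)\le\frac{c}{\log^3n}\cdot\frac d{np}\Big)\le\frac C{\sqrt{\log n}} .
\]
\end{theorem}

\begin{corollary}\label{cor:rate}
There is an absolute constant $C_2$ with the following property. Let $p\le1/2$ and $\log^{C_2}n\le d\le np/\log^2n$. A polynomial-time estimator satisfies $\err(\hat X)\le\frac d{np}\log^{C_2}n$ outside a negligible event, and
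\[
\frac1{\log^{C_2}n}\Big(\frac d{np}\Big)^2\ \le\ \mmse\ \le\ \E\,\mathcal L(\hat X\hat X^T)\ \le\ \Big(\frac d{np}\Big)^2\log^{C_2}n .
\]
\end{corollary}

\subsection{Technical Overview}

\subsubsection{Approximate Invertibility with Unknown Measurement Vectors}

Call the gate \emph{valid} if, outside a negligible set of pairs $(x,y)$,
\begin{equation}\label{eq:gate}
\one\{|s-\tau|\le w\}\le\chi(x,y)\le\one\{|s-\tau|\le3w\}.
\end{equation}
The main technical result describes a single mismatch step.

\begin{theorem}\label{thm:inv}
Suppose that the gate is valid, $\delta\le\theta\le\beta\le1/L$ and $\gamma\le1$. Let $\Phi:\Sp\to\Sp$ and $\Psi=I+h$ be maps fixed before the batch is drawn, with
\[
\sup_y\|\Psi(y)\|\le3,\qquad\|h\|_2\le\theta,\qquad\dn h\le\gamma .
\]
For typical $x$, if $\|\Phi(x)-x\|\le\theta$ then
\begin{equation}\label{eq:inv}
\big\|\Step_\beta(\Phi,\Psi)(x)-(x-M_h^Tx)\big\|\lesssim
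\sqrt{\beta\delta}+\frac{\theta^2}\beta+\beta(\beta+\gamma)+\frac\theta{\sqrt d}+\|h\rad\|_2 .
\end{equation}
\end{theorem}

\subsubsection{Comparison with the RAIC}

The term $\sqrt{\beta\delta}$ is the counterpart of the square-root term in the RAIC of \cite{MM}. It has the same origin, since only about $mp\beta$ members of the batch contribute to the update. The term $\theta^2/\beta$ is the cost of linearizing in the errors of both endpoints of an edge.

The shift $M_h^Tx$ has no counterpart in compressed sensing. It reflects an ambiguity in the data, because replacing every $y$ by $(I+M)y$ and every $x$ by $(I+M)^{-T}x$ preserves all the inner products $\ip xy$. It can be as large as the error we began with, which is why a round takes two steps.

Unlike the RAIC, Theorem~\ref{thm:inv} is not uniform over all estimates. A union bound would range over $nd$ parameters, and the points that generate the whole graph have only $nd$ coordinates. Fresh batches take the place of that union bound.

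\section{Proof of the Main Result---Convergence of the Iteration}\label{sec:proof}

\subsection{Intermediate Results}

The next three lemmas assume the hypotheses of Theorem~\ref{thm:main}, with $C_1$ large enough. Their conclusions hold outside negligible events. The proofs are in Section~\ref{sec:lemmas}.

\begin{lemma}\label{lem:init}
The gate is valid, and there is $R\in\mathrm O(d)$ such that $\dn{\Phi_0-R}\lesssim\sqrt\delta$ and $\|\Gamma(x)-Rx\|\lesssim\sqrt\delta$ for typical $x$.
\end{lemma}

\begin{lemma}\label{lem:trim}
Let $\Phi$ take values in $\Sp$, and let $\gamma\ge K^2\sqrt\delta$. Suppose that some map $\Phi^*$ satisfies $\|\Phi-\Phi^*\|_2\le\eta$ and $\dn{\Phi^*-\Phi_0}\le\gamma$. Then $\Psi=\Trim_\gamma(\Phi)$ satisfies
\[
\sup_y\|\Psi(y)\|\le3,\qquad\dn{\Psi-\Phi_0}\le4\gamma,\qquad\|\Psi-\Phi\|_2\le2\eta,\qquad\operatorname{rank}Q\le d\eta^2/\gamma^2 .
\]
\end{lemma}

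\begin{lemma}\label{lem:round}
Suppose that at the start of a round there is $R\in\mathrm O(d)$, determined by the batches used so far, such that
\begin{equation}\label{eq:state}
\|\Phi(x)-Rx\|\le\theta\ \text{ for typical }x,\qquad\dn{\Phi_0-R}\le\gamma .
\end{equation}
Then \eqref{eq:state} holds at the end of the round, for the updated $\Phi,\theta,\gamma$ and a new such $R$.
\end{lemma}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:rate}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Normalizing a vector at most doubles its distance to a given unit vector. Hence Lemma~\ref{lem:init} gives \eqref{eq:state} before the first round, when $C_1$ is large. By Lemma~\ref{lem:round} and induction, \eqref{eq:state} holds after $t$ rounds with $\theta=36^{-t}K\sqrt\delta$. The unreserved points are independent of all the batches, so the probability that one of them lies in an exceptional set is negligible. The loop ends with $\theta<K^3\delta$.
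\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
\emph{Upper bound.} If $\delta>K^{-12}$, the estimator $\hat X=0$ suffices. Otherwise split the vertices into three nearly equal sets $V_1,V_2,V_3$. Run Algorithm~\ref{alg} twice, reserving $V_1$ and then $V_2$. This gives maps $\Phi_1,\Phi_2$ and matrices $R_1,R_2\in\mathrm O(d)$ such that $\|\Phi_j(x_i)-R_jx_i\|\le\epsilon:=K^3\delta$ for $i\notin V_j$.

By a singular value decomposition, find $\hat R\in\mathrm O(d)$ minimizing $\sum_{i\in V_3}\|\Phi_1(x_i)-\hat R\Phi_2(x_i)\|^2$. The choice $R_1R_2^T$ shows that the minimum is at most $4\epsilon^2|V_3|$. Therefore
\[
\sum_{i\in V_3}\|(R_1-\hat RR_2)x_i\|^2\le16\epsilon^2|V_3| .
\]
Applying \eqref{eq:cov} to $V_3$ gives $\|R_1-\hat RR_2\|_F^2\le32d\epsilon^2$. Applying it to $V_1$ shows that the same sum over $V_1$ is at most $64\epsilon^2|V_1|$. So the matrix with rows $\hat R\Phi_2(x_i)$ for $i\in V_1$, and $\Phi_1(x_i)$ otherwise, is within $9\epsilon\sqrt n$ of $XR_1^T$ in Frobenius norm.

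Obtain $\hat X$ from this matrix by truncating its singular values at $\sqrt{2n/d}$. This is the projection onto a convex set that contains $XR_1^T$, by \eqref{eq:cov}. Hence $\err(\hat X)\le9\epsilon$, and
\[
\|\hat X\hat X^T-XX^T\|_F\le(\|\hat X\|+\|X\|)\,\|\hat X-XR_1^T\|_F\le Cn\epsilon/\sqrt d .
\]
Thus $\mathcal L\le C\epsilon^2$ outside a negligible event. On that event $\mathcal L\le Cd$, which adds a negligible amount to the expectation.

\emph{Lower bound.} Given $\hat S$, let $\tilde X\in\R^{n\times d}$ minimize $\|\hat S-\tilde X\tilde X^T\|_F$. Then $\|\tilde X\tilde X^T-XX^T\|_F\le2\|\hat S-XX^T\|_F$. By \cite[Lemma~5.4]{Tu}, for any two $n\times d$ matrices with $\sigma_d(X)>0$,
\[
\min_{R\in\mathrm O(d)}\|\tilde X-XR\|_F^2\le\frac{\|\tilde X\tilde X^T-XX^T\|_F^2}{2(\sqrt2-1)\sigma_d(X)^2}.
\]
With \eqref{eq:cov}, this gives $\err(\tilde X)^2\le C\mathcal L(\hat S)$ outside a negligible event. Theorem~\ref{thm:lower} now yields $\E\,\mathcal L(\hat S)\ge c\delta^2/L^6$.
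\end{proof}

\subsection{Proof of the Intermediate Lemmas}\label{sec:lemmas}

\subsubsection{Proof of Lemma~\ref{lem:init}}

We use the spaces $\mathcal H_\ell$ of spherical harmonics and the polynomials $G^+_\ell$ from Appendix~\ref{app:harm}. Note that $\mu\ge cp/\sqrt d$ by \eqref{eq:dens}.

\emph{The spectral map.} For $z\in B_1$, let $\xi_z=(a(z,\cdot)-p)/\mu\in L^2(\Sp)$. Its squared norm is at most $p/\mu^2\le Cd/p$. Define $Z:L^2(\Sp)\to\R^m$ by $Zf=\E_y[F(y)f(y)]$. Then
\[
Z^*Z=\frac1m\sum_{z\in B_1}\xi_z\otimes\xi_z,\qquad ZZ^*=\E_y[F(y)F(y)^T].
\]
By \eqref{eq:FH} and \eqref{eq:cap}, the operator $\E Z^*Z$ vanishes on constants and acts on $\mathcal H_\ell$ as $G^+_{\ell-1}(\tau)^2$. This number is $1$ for $\ell=1$, and at most $1/2$ for $\ell\ge2$ by \eqref{eq:decay}. Fact~\ref{fact:conc}(b) gives $\|Z^*Z-\E Z^*Z\|\lesssim\sqrt\delta$.

Since $mp\ge L^2$, a Chernoff bound gives $\|F(y)\|^2\le2p/\mu^2$ for typical $y$. Also $\|F(y)\|\le n^C$ always, so setting $F$ to zero on the exceptional set has a negligible effect. Fact~\ref{fact:conc}(b) then shows that $\frac1m\sum_{y\in B_2}F(y)F(y)^T$ is within $\lesssim\sqrt\delta$ of $ZZ^*$.

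Let $Y:\R^d\to\mathcal H_1$ be the isometry $(Yv)(y)=\sqrt d\ip vy$. Let $U,V$ hold the top $d$ left and right singular vectors of $Z$, so that $Z^*U=VD$ with $D$ diagonal. By Weyl's inequality and the Davis--Kahan theorem, there are orthogonal $W_1,W_2$ with
\[
\|D-I\|+\|V-YW_1\|+\|\hat U-UW_2\|\lesssim\sqrt\delta .
\]
For $R^T=W_1W_2$ we obtain
\[
\dn{\hat U^TF/\sqrt d-R}=\|Z^*\hat U-YR^T\|\lesssim\sqrt\delta .
\]
The set $\mathcal N$ on which $\|\hat U^TF/\sqrt d\|>2$ has measure $\lesssim\delta$, by Markov's inequality. By \eqref{eq:tail}, the map $y\mapsto\one_{\mathcal N}(y)Ry$ has $\dn\cdot\lesssim\sqrt\delta$. Hence $\dn{\Phi_0-R}\lesssim\sqrt\delta$.

\emph{The map $\Gamma$.} Multiplying all maps by $R^T$, assume $R=I$. Fix a unit vector $v$, and let $f=\ip v{\Phi_0-I}$ have components $f_\ell\in\mathcal H_\ell$. By \eqref{eq:FH} and \eqref{eq:cap}, the mean of $\ip v{\Gamma(x)-x}$ over $B_3$ is $\sum_{\ell\ge1}G^+_{\ell-1}(\tau)f_\ell(x)$. Apply Lemma~\ref{lem:mult} with $j=1$ and $c_\ell=G^+_{\ell-1}(\tau)/\sqrt d$. For typical $x$, it bounds this mean by $\lesssim\|f\|_1\lesssim\sqrt{\delta/d}$.

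Next apply Lemma~\ref{lem:sample} to $\Phi_0$, with $k(s)=\one\{\tau\le s\le L/\sqrt d\}/p$. Since $(a-p)^2\le a+p^2$, it gives $\E_y[(a-p)^2\ip v{\Phi_0(y)}^2]\lesssim p/d$. By Fact~\ref{fact:conc}(a), for typical $x$,
\begin{equation}\label{eq:Gamma}
|\ip v{\Gamma(x)-x}|\lesssim\sqrt{\frac\delta d}+\frac1\mu\Big(\sqrt{\frac p{dm}}+\frac1m\Big)\lesssim\sqrt{\frac\delta d}.
\end{equation}
The failure probability is bounded uniformly in $v$. Letting $v$ range over a basis gives $\|\Gamma(x)-x\|\lesssim\sqrt\delta$. The same bounds hold for $\Gamma'$.

\emph{The gate.} Write
\[
\ip{\Gamma(x)}{\Gamma'(y)}-s=\ip{\Gamma(x)-x}{\Gamma'(y)}+\ip x{\Gamma'(y)-y}.
\]
Given $B_1$ and $B_2$, the pairs $(x,B_3)$ and $(y,B_4)$ are independent. So \eqref{eq:Gamma} applies to both terms. Their sum is $\lesssim\sqrt{\delta/d}$, which is below $w$ when $C_1$ is large. This gives \eqref{eq:gate}.\qed

\subsubsection{Proof of Lemma~\ref{lem:trim}}

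The bound $\|\Psi(y)\|\le3$ is immediate. Let $f=\Phi-\Phi_0$, let $\Sigma=\E[ff^T]$, and let $\hat\Sigma$ be its empirical version on the batch. Put $\epsilon=\gamma^2/d$, so that $m\epsilon\ge L^2$. Apply Fact~\ref{fact:conc}(b) to the vectors $(\Sigma+2\epsilon I)^{-1/2}f(y)$, with $t=1/2$. It gives
\[
\tfrac12\Sigma-\epsilon I\preceq\hat\Sigma\preceq\tfrac32\Sigma+\epsilon I .
\]
A unit vector $v$ in the kernel of $Q$ therefore has $v^T\Sigma v\le16\epsilon$. Since $\Psi-\Phi_0=(I-Q)f$, we get $\dn{\Psi-\Phi_0}\le4\gamma$.

A unit vector in the range of $Q$ has $v^T\Sigma v\ge4\epsilon$. Summing over an orthonormal basis of the range,
\[
\|Qf\|_2^2\ge4\epsilon\operatorname{rank}Q\ge4\|Q(\Phi^*-\Phi_0)\|_2^2 .
\]
Thus $\|Qf\|_2\le\eta+\frac12\|Qf\|_2$, that is, $\|\Psi-\Phi\|_2=\|Qf\|_2\le2\eta$. The first inequality in the last display then bounds the rank.\qed

\subsubsection{Proof of Lemma~\ref{lem:round}}

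Both operations commute with multiplying all maps by an orthogonal matrix, so we may assume $R=I$. The product $\gamma^2\theta$ equals $K^5\delta^{3/2}$ in every round. Since $\delta\le K^{-12}$, every round has
\[
K^3\delta\le\theta\le K^{-5},\qquad K\theta\le K^2\sqrt\delta\le\gamma\le K^{-2}.
\]
We use Theorem~\ref{thm:inv} with $\beta=K\theta$, and with $7\theta$ and $25\gamma$ in place of $\theta$ and $\gamma$. By the last display and $d\ge K^2$, the right side of \eqref{eq:inv} is then at most $C\theta/K+\|h\rad\|_2$.

\emph{First step.} Write $\Trim_\gamma(\Phi)=I+h$. Lemma~\ref{lem:trim}, with $\Phi^*=I$ and $\eta=2\theta$, gives
\[
\|h\|_2\le6\theta,\qquad\dn h\le5\gamma,\qquad\operatorname{rank}Q\le4d/K^2 .
\]
Let $f=\Phi-\Phi_0$. As $\Phi(y)$ is a unit vector,
\[
h\rad(y)=-\tfrac12\|\Phi(y)-y\|^2-\ip{Qy}{Qf(y)}.
\]
Here $\|Qf\|_2\le4\theta$, and $\|Qy\|\le2L/K$ for typical $y$ by \eqref{eq:tail}. Hence $\|h\rad\|_2\lesssim\theta/K$. Put $M=M_h$. Theorem~\ref{thm:inv} gives, for typical $x$,
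\begin{equation}\label{eq:one}
\Phi'(x)=x-M^Tx+\tilde O(\theta/K).
\end{equation}
By \eqref{eq:lin},
\begin{equation}\label{eq:M}
\|M\|\le5\gamma,\qquad\|M\|_F\le6\theta\sqrt d,\qquad\|y^TMy\|_2\lesssim\theta/K .
\end{equation}

\emph{Second step.} Write $\Trim_{6\gamma}(\Phi')=I+h'$. Apply Lemma~\ref{lem:trim} with $\Phi^*=I-M^T$. This map has $\dn{\Phi^*-\Phi_0}\le6\gamma$, and \eqref{eq:one} allows $\eta\lesssim\theta/K$. We obtain
\[
h'=-M^T+g,\qquad\|g\|_2\lesssim\theta/K,\qquad\dn{h'}\le25\gamma .
\]
With \eqref{eq:M}, this gives $\|h'\|_2\le7\theta$ for large $C_1$, and $\|(h')\rad\|_2\lesssim\theta/K$. Moreover $M_{h'}=-M^T+M_g$, and $M_g^Tx=\tilde O(\theta/K)$ for typical $x$ by \eqref{eq:lin} and \eqref{eq:tail}. Theorem~\ref{thm:inv} gives
\begin{equation}\label{eq:two}
\Phi''(x)=x+Mx+\tilde O(\theta/K).
\end{equation}

\emph{Averaging.} The matrix $W=\frac12(M-M^T)$ is antisymmetric, so $e^W$ is orthogonal. For typical $x$,
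\[
\|e^Wx-x-Wx\|\le\tfrac12\|W\|\,\|Wx\|\lesssim\gamma\theta\le\theta/K .
\]
Together with \eqref{eq:one} and \eqref{eq:two}, this shows that $\frac12(\Phi'+\Phi'')(x)=e^Wx+\tilde O(\theta/K)$. The same is true after normalization. The power of $L$ hidden in $\tilde O$ does not depend on $C_1$, so the error is at most $\theta/36$ when $C_1$ is large. Finally, $\dn{\Phi_0-e^W}\le\gamma+\|W\|\le6\gamma$. Thus \eqref{eq:state} holds with $R=e^W$.\qed

\section{Outlook}\label{sec:outlook}

We have found the optimal error for recovering a high-dimensional spherical random geometric graph, and it is attained in polynomial time. We made no attempt to optimize the logarithmic factors, and their true form is open. Our proof does not cover dimensions below a power of $\log n$. It bounds the maximum error only on the unreserved vertices. For the whole vertex set it bounds the mean squared error.

Mao and Zhang also consider Gaussian points $z_i\sim\mathcal N(0,I/d)$. At $p=1/2$ the graph depends only on their directions, which are independent of their norms. The optimal loss is then $(\E\|z_1\|)^4\,\mmse+\Theta(1/d)$. In the range of Corollary~\ref{cor:rate} this is $(d/n)^2+1/d$, up to logarithmic factors. For $p<1/2$ the graph also carries information about the norms, and we leave that case open.

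\appendix

\section{Proof of Theorem~\ref{thm:inv}}\label{app:inv}

We need two lemmas, both proved in Appendix~\ref{app:harm}. The first says that a fixed map is not much larger on a band around a typical point than on the whole sphere.

\begin{lemma}\label{lem:sample}
Let $k$ be a function of $s$ supported in $|s|\le L/\sqrt d$, with $0\le k\le n^C$ and $\E k\lesssim1$. Let $h:\Sp\to\R^d$ satisfy $\sup\|h\|\le4$. For typical $x$,
\[
\E_y\big[k(s)\ip x{h(y)}^2\big]\lesssim\frac{\|h\|_2^2}d,\qquad
\sup_{\|v\|=1}\E_y\big[k(s)\ip v{h(y)}^2\big]\lesssim\frac{\dn h^2}d .
\]
\end{lemma}

The second identifies the error that the measurement vectors pass on. Define
\[
Th(x)=\frac1\lambda\E_y\big[\psi'(s)\ip x{h(y)}P_xy\big].
\]

\begin{lemma}\label{lem:transfer}
Let $\beta\le1/L$ and $\sup\|h\|\le4$. For typical $x$,
\[
Th(x)=M_h^Tx+\tilde O\big(\|h\|_2/\sqrt d+\|h\rad\|_2\big).
\]
\end{lemma}

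Fix a typical $x$ for which $u=\Phi(x)-x$ has norm at most $\theta$. Let
\[
\xi=\frac1{m\lambda}\sum_{y\in B}r(x,y)\Psi(y),
\]
so that the step returns $\nu(x+u+\xi)$. Since $2b\le w$, \eqref{eq:dens} gives $\lambda\ge c\phi/d$. The error in an estimated inner product is
\[
e=\ip{\Phi(x)}{\Psi(y)}-s=e_1+e_2+e_3,\qquad e_1=\ip uy,\quad e_2=\ip x{h(y)},\quad e_3=\ip u{h(y)} .
\]
We will bound everything in terms of the single kernel
\[
k(s)=\frac{\one\{|s-\tau|\le3w\}}{\phi\,(b+|s-\tau|)} .
\]
By \eqref{eq:dens}, $\E k\le C\log(1+3w/b)\lesssim1$. Also $k\le n^C$ and $\psi'\le C\phi k$. Lemma~\ref{lem:sample} and \eqref{eq:tail} give, for all unit vectors $v$,
\begin{equation}\label{eq:mom}
\E_y[k\ip vy^2]\lesssim\frac1d,\quad
\E_y[k\ip v{h}^2]\lesssim\frac{\gamma^2}d,\quad
\E_y[ke_3^2]\lesssim\frac{\theta^2\gamma^2}d,\quad
\E_y[ke^2]\lesssim\frac{\theta^2}d .
\end{equation}
In particular $\E_y[k(b+|e|)^2]\lesssim\beta^2/d$.

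\subsection{Pointwise bounds on the residual}

Write $r=r(x,y)$ and $\kappa(s)=\one\{s\ge\tau\}-\psi(s)$. We claim that whenever \eqref{eq:gate} holds,
\begin{align}
|r|&\le2\phi k(s)\,(b+|e|),\label{eq:r1}\\
|r-\kappa(s)+\psi'(s)e|&\le C\phi k(s)\,e^2/b.\label{eq:r2}
\end{align}
Indeed $|r|\le1$, and $r\ne0$ forces both $|s-\tau|\le3w$ and $|s-\tau|\le b+|e|$. This gives \eqref{eq:r1}.

If $|s-\tau|\le2b$, then $\chi=1$, and \eqref{eq:r2} follows from Taylor's theorem because $|\psi''|\le C/b^2$. If $|s-\tau|>2b$, then $\kappa(s)=\psi'(s)=0$. In this case $r\ne0$ forces $|e|\ge|s-\tau|-b\ge(b+|s-\tau|)/3$, and so $|r|\le9\phi k(s)e^2/b$.

The remaining points $y$ form a negligible set. All integrands below are bounded by $n^C$, so this set makes a negligible contribution.

\subsection{Counting mismatches}

By \eqref{eq:r1} and Cauchy--Schwarz,
\[
\E_yr^2\le\E_y|r|\lesssim\phi\beta/\sqrt d .
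\]
This is the estimate that makes the noise shrink with the error. Using Fact~\ref{fact:conc}(a), $\|\Psi\|\le3$ and $\phi\ge cp\sqrt d$, we get
\begin{equation}\label{eq:noise}
\Big\|\xi-\frac1\lambda\E_y[r\Psi(y)]\Big\|\lesssim\frac d\phi\Big(\sqrt{\frac{\phi\beta}{m\sqrt d}}+\frac1m\Big)\lesssim\sqrt{\beta\delta}+\delta\le2\sqrt{\beta\delta}.
\end{equation}

\subsection{Linearizing the mean}

For a unit vector $v$, \eqref{eq:r1}, \eqref{eq:mom} and Cauchy--Schwarz give
\[
\frac1\lambda\big|\E_y[r\ip v{h}]\big|\lesssim d\,\big(\E_y[k(b+|e|)^2]\big)^{1/2}\big(\E_y[k\ip vh^2]\big)^{1/2}\lesssim\beta\gamma .
\]
The same computation with $y$ in place of $h$ gives $\lambda^{-1}\|\E_y[ry]\|\lesssim\beta$. Combining both with \eqref{eq:noise},
\begin{equation}\label{eq:xi}
\xi=\frac1\lambda\E_y[ry]+\tilde O(\sqrt{\beta\delta}+\beta\gamma),\qquad\|\xi\|\lesssim\beta .
\end{equation}

Now replace $r$ by $\kappa(s)-\psi'(s)e$. By \eqref{eq:r2} and \eqref{eq:tail}, the component of $\lambda^{-1}\E_y[ry]$ along any unit vector $v$ changes by
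\[
\lesssim\frac db\,\E_y\big[ke^2|\ip vy|\big]\lesssim\frac db\cdot\frac1{\sqrt d}\cdot\frac{\theta^2}d=\frac{\theta^2}\beta .
\]
Four terms remain. Given $s$, the vector $P_xy$ is uniform on the sphere of radius $\sqrt{1-s^2}$ in $x^\perp$. By this symmetry and the definitions of $\lambda$ and $T$,
\[
\E_y[\kappa(s)P_xy]=0,\qquad\frac1\lambda\E_y[\psi'(s)e_1P_xy]=P_xu,\qquad\frac1\lambda\E_y[\psi'(s)e_2P_xy]=Th(x).
\]
For the fourth, $\psi'\le C\phi k$ and \eqref{eq:mom} give $\lambda^{-1}\|\E_y[\psi'(s)e_3y]\|\lesssim\theta\gamma$. Substituting in \eqref{eq:xi},
\[
P_x(u+\xi)=-Th(x)+\tilde O\big(\sqrt{\beta\delta}+\theta^2/\beta+\beta\gamma\big).
\]

\subsection{Combining the estimates}

Every vector $z$ satisfies $\|\nu(x+z)-x-P_xz\|\le C\|z\|^2$. This is Taylor's theorem for $\|z\|\le1/2$, and it is trivial otherwise. Take $z=u+\xi$, which has norm $\lesssim\beta$ by \eqref{eq:xi}. Then
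\[
\Step_\beta(\Phi,\Psi)(x)=x-Th(x)+\tilde O\big(\sqrt{\beta\delta}+\theta^2/\beta+\beta\gamma+\beta^2\big).
\]
Lemma~\ref{lem:transfer} now gives \eqref{eq:inv}.\qed

\section{Proofs of Lemmas~\ref{lem:sample} and~\ref{lem:transfer}}\label{app:harm}

\subsection{Spherical harmonics}

The identities in this subsection are classical; see \cite{AH}. Let $\mathcal H_\ell$ be the space of spherical harmonics of degree $\ell$ on $\Sp$. For a function $F$ with values in a Euclidean space, $F_\ell$ is its coordinatewise projection onto $\mathcal H_\ell$. Matrix-valued functions are measured in the Frobenius norm.

Let $G_\ell$ and $G_\ell^+$ be the Gegenbauer polynomials of the spheres in $\R^d$ and $\R^{d+2}$, normalized to equal $1$ at $s=1$. The Funk--Hecke formula states that
\begin{equation}\label{eq:FH}
\E_y[k(s)Y(y)]=\hat k_\ell\,Y(x)\quad\text{for }Y\in\mathcal H_\ell,\qquad\hat k_\ell=\E[k(s)G_\ell(s)].
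\end{equation}
The Gegenbauer equation is $((1-s^2)\varphi G_\ell')'=-\ell(\ell+d-2)\varphi G_\ell$, and $G_\ell'=\frac{\ell(\ell+d-2)}{d-1}G^+_{\ell-1}$. Integrating gives, for $\ell\ge1$,
\begin{equation}\label{eq:cap}
\E\big[\one\{s\ge t\}G_\ell(s)\big]=\frac{\varphi(t)(1-t^2)}{d-1}\,G^+_{\ell-1}(t).
\end{equation}

Laplace's formula reads $G_\ell(s)=\E(s+i\sqrt{1-s^2}\,\zeta)^\ell$, where $\zeta$ is a coordinate of a uniform unit vector in $\R^{d-1}$. Hence $|G_\ell(s)|\le\E\min(1,|s|+|\zeta|)^\ell$. Put $J=\lceil L^2\rceil$. Since $\|\zeta\|_J\le C\sqrt{J/d}$, we obtain for all $\ell$
\begin{equation}\label{eq:decay}
|G_\ell(s)|,\ |G^+_\ell(s)|\le(CL/\sqrt d)^{\min(\ell,J)}\qquad\text{when }|s|\le L/\sqrt d .
\end{equation}

Let $\nabla_S$ denote the spherical gradient. For $Y\in\mathcal H_\ell$, let $\nabla Y$ be the gradient of its homogeneous harmonic extension. Then $\|\nabla_SY\|_2^2=\ell(\ell+d-2)\|Y\|_2^2$. The map $x\mapsto xY(x)$ has components of degrees $\ell-1$ and $\ell+1$ only, and
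\begin{equation}\label{eq:lower}
(xY)_{\ell-1}=\frac{\nabla Y}{d+2\ell-2},\qquad\|(xY)_{\ell-1}\|_2^2=\frac{\ell}{d+2\ell-2}\|Y\|_2^2 .
\end{equation}

Finally, for $q\ge2$ we have
\begin{equation}\label{eq:hyper}
\|F_\ell\|_q\le q^{\ell/2}\|F_\ell\|_2 .
\end{equation}
To see this, extend $F_\ell$ homogeneously and evaluate it at a standard Gaussian vector $g$. The result lies in the $\ell$th Wiener chaos, so it obeys \eqref{eq:hyper} by Gaussian hypercontractivity \cite{Jan}. That inequality holds for vector-valued functions because the Ornstein--Uhlenbeck operator is positive. Now use that $\|g\|$ and $g/\|g\|$ are independent, and that the $L^q$ norm of $\|g\|^\ell$ is at least its $L^2$ norm.

Taking $q=J$ in \eqref{eq:hyper} and applying Markov's inequality shows that a polynomial map $F$ of bounded degree satisfies $\|F(x)\|\lesssim\|F\|_2$ for typical $x$.

\begin{lemma}\label{lem:mult}
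Let $\sup\|F\|\le n^C$ and $j\in\{0,1,2,3\}$. Suppose $|c_\ell|\le(CL/\sqrt d)^{\min(\ell,J)}$ for all $\ell\ge j$. For typical $x$,
\[
\Big\|\sum_{\ell\ge j}c_\ell F_\ell(x)\Big\|\lesssim d^{-j/2}\|F\|_1 .
\]
\end{lemma}

\begin{proof}
The terms with $\ell\ge J$ have total $L^2$ norm at most $2^{-J}\|F\|_2$. By Chebyshev's inequality their sum is negligible for typical $x$.

For the other terms, let $q=J$ and let $q'$ be the conjugate exponent. We have $\|F_\ell\|_2^2=\E\ip F{F_\ell}\le\|F\|_{q'}\|F_\ell\|_q$. Two applications of \eqref{eq:hyper} then give $\|F_\ell\|_q\le q^\ell\|F\|_{q'}$. Since $d\ge L^7$,
\[
\Big\|\sum_{j\le\ell<J}c_\ell F_\ell\Big\|_q\le\sum_{\ell\ge j}\Big(\frac{CL^3}{\sqrt d}\Big)^\ell\|F\|_{q'}\lesssim d^{-j/2}\|F\|_{q'} .
\]
By H\"older's inequality,
\[
\|F\|_{q'}\le\|F\|_1^{1-1/q}\|F\|_\infty^{1/q}\le e\max\big(\|F\|_1,\ e^{-q}\|F\|_\infty\big),
\]
and the second entry of the maximum is negligible. A function exceeds $e$ times its $L^q$ norm with probability at most $e^{-q}$, which finishes the proof.
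\end{proof}

\subsection{Proof of Lemma~\ref{lem:sample}}

By \eqref{eq:decay}, the numbers $c_\ell=\hat k_\ell/\E k$ satisfy the hypothesis of Lemma~\ref{lem:mult}. Taking $F=\|h\|^2$ and $j=0$ gives $\E_y[k\|h\|^2]\lesssim\|h\|_2^2$ for typical $x$. Since $x$ is independent of $h(y)$, we have $\ip x{h(y)}^2\le L^2\|h(y)\|^2/d$ outside a negligible set of pairs. As $k\le n^C$, the first bound follows.

For the second, take $F=hh^T$. By \eqref{eq:FH},
\[
\E_y[kF]=(\E k)\,\E F+\hat k_1\,d\,\E_y[sF(y)]+\sum_{\ell\ge2}\hat k_\ell F_\ell(x).
\]
The first term has operator norm $\lesssim\dn h^2/d$. So does the second, because $F\succeq0$, $|\hat k_1|\lesssim1/\sqrt d$, and $|s|\le L/\sqrt d$ outside a negligible set of $y$. By Lemma~\ref{lem:mult} with $j=2$, the last sum has Frobenius norm $\lesssim\|h\|_2^2/d\le\dn h^2/d$.\qed

\subsection{Proof of Lemma~\ref{lem:transfer}}

Write $h=h_0+h_1+h_2+h_3+h_{\ge4}$. Each of the five parts is bounded by $n^C$.

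\emph{Degrees at least $4$.} The matrix-valued function $F(y)=y\,h_{\ge4}(y)^T$ has no components of degree below $3$, and $\|F\|_1\le\|h\|_2$. Also
\[
Th_{\ge4}(x)=\lambda^{-1}P_x\,\E_y[\psi'(s)F(y)]\,x,\qquad\lambda^{-1}\E\psi'\le2d .
\]
Lemma~\ref{lem:mult} with $j=3$ gives $\|Th_{\ge4}(x)\|\lesssim d\cdot d^{-3/2}\|h\|_2$ for typical $x$.

\emph{A formula for each degree.} Apply $\nabla_S$ to \eqref{eq:FH} for the kernel $\psi$. This gives $\E_y[\psi'(s)Y(y)P_xy]=\hat\psi_\ell\nabla_SY(x)$. With $\omega_\ell=\hat\psi_\ell/\lambda$, it follows that
\begin{equation}\label{eq:Tl}
Th_\ell(x)=\omega_\ell\sum_{i=1}^d\ip x{e^{(i)}}\,\nabla_S\ip{h_\ell}{e^{(i)}}(x)=\omega_\ell\big(\nabla_Sh_\ell\rad(x)-P_xh_\ell(x)\big),
\end{equation}
where $e^{(1)},\dots,e^{(d)}$ is the standard basis and $h_\ell\rad(x)=\ip x{h_\ell(x)}$.

Since $\psi(s)=\int\psi'(t)\one\{s\ge t\}\,dt$, equation \eqref{eq:cap} shows that for $\ell\ge1$ the number $\omega_\ell$ is a weighted average of $G^+_{\ell-1}(t)$ over $|t-\tau|\le b$. Thus $\omega_1=1$, $|\omega_2|\lesssim d^{-1/2}$ and $|\omega_3|\lesssim d^{-1}$.

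For $\ell\le3$ the map \eqref{eq:Tl} is a polynomial of bounded degree, so it is enough to estimate it in $L^2$. We have
\begin{equation}\label{eq:Tl2}
\|Th_\ell\|_2\le|\omega_\ell|\big(C\sqrt d\,\|h_\ell\rad\|_2+\|h\|_2\big).
\end{equation}

\emph{Degrees $0$ and $1$.} By \eqref{eq:Tl}, $Th_0=0$. Since $h_1=M_h$,
\[
Th_1(x)=P_xM_h^Tx=M_h^Tx-(x^TM_hx)\,x .
\]
By \eqref{eq:lin}, the last term is within the claimed error.

\emph{Degree $3$.} Using $\|h_3\rad\|_2\le\|h\|_2$ in \eqref{eq:Tl2} gives $\|Th_3\|_2\lesssim\|h\|_2/\sqrt d$.

\emph{Degree $2$.} The function $f=h_2\rad$ has components $f_1$ and $f_3$ only. The degree-one component of $h\rad$ is $\ip x{h_0}+f_1$. Hence $\|f_1\|_2\le\|h\rad\|_2+\|h\|_2/\sqrt d$. By \eqref{eq:lower},
\[
\|f_3\|_2^2=\E\ip{h_2(x)}{xf_3(x)}\le\|h_2\|_2\,\|(xf_3)_2\|_2\le\sqrt{3/d}\,\|h\|_2\|f_3\|_2 .
\]
So $\|f\|_2\le\|h\rad\|_2+3\|h\|_2/\sqrt d$, and \eqref{eq:Tl2} gives $\|Th_2\|_2\lesssim\|h\rad\|_2+\|h\|_2/\sqrt d$. Adding the five parts proves the lemma.\qed

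\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

By conditioning on its internal randomness, we may take the estimator to be deterministic. Put $t=\delta/L^3$. Independently for each $i$, draw $z_i$ uniformly from the cap $\{z\in\Sp:\|z-x_i\|\le t\}$, and let $Z=(z_1,\dots,z_n)$. Each $z_i$ is uniform on $\Sp$. Given $Z$, the points $x_i$ are independent and uniform on the caps of radius $t$ around the $z_i$.

\paragraph{The graph has little entropy given $Z$.} For $i\ne j$,
\[
\ip{x_i}{x_j}-\ip{z_i}{z_j}=\ip{x_i-z_i}{x_j}+\ip{z_i}{x_j-z_j}.
\]
By \eqref{eq:tail}, this has absolute value at most $2tL/\sqrt d\le w$ outside a negligible event. With \eqref{eq:dens}, it follows that
\[
\Pr\big(A_{ij}\ne a(z_i,z_j)\big)\le CL^{3/2}pt=\frac{Cd}{nL^{3/2}}=:q .
\]
The conditional entropy $H(A_{ij}\mid Z)$ is therefore at most $q\log(e/q)\le CLq$. Summing over pairs bounds the conditional mutual information:
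\begin{equation}\label{eq:info}
I(X;A\mid Z)\le H(A\mid Z)\le Cnd/\sqrt L .
\end{equation}

\paragraph{A fixed guess is unlikely to be accurate.} Let $\rho=c_0t$, where $c_0$ is a small absolute constant. Fix $Z$ and a matrix $\hat X$. The group $\mathrm O(d)$ has a $\rho$-net in operator norm with at most $(3/\rho)^{d^2}$ elements. This number is at most $e^{Cnd/L}$, because $d\le n/L^2$.

If $\err(\hat X)\le\rho$, then $\|\hat X-XR\|_F\le2\rho\sqrt n$ for some $R$ in the net. At least $n/2$ of the points $x_i$ then lie within $3\rho$ of the corresponding rows of $\hat XR^T$. Each of these conditions confines $x_i$ to a cap of radius $6\rho$, so it has conditional probability at most $(C\rho/t)^{d-1}$. A union bound over the net and over the sets of indices gives
\[
\Pr\big(\err(\hat X)\le\rho\mid Z\big)\le e^{Cnd/L}\,2^n\,(Cc_0)^{n(d-1)/2}\le e^{-nd},
\]
once $c_0$ is small enough.

\paragraph{Conclusion.} Let $\mathcal E$ be the event $\err(\hat X(A))\le\rho$. Compare the true law of $(X,A,Z)$ with the law that has the same marginals for $(X,Z)$ and $(A,Z)$ but makes $X$ and $A$ independent given $Z$. Their relative entropy is $I(X;A\mid Z)$, and $\mathcal E$ has probability at most $e^{-nd}$ under the second law. Data processing, applied to the indicator of $\mathcal E$, gives
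\[
nd\,\Pr(\mathcal E)\le I(X;A\mid Z)+\log2 .
\]
By \eqref{eq:info}, $\Pr(\mathcal E)\le C/\sqrt L$.\qed

\end{document}
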